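\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pblm}[thm]{Problem}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cC}{\mathcal C}
\numberwithin{equation}{section}

\begin{document}

\title{Equitable partition of planar graphs into outerplanar graphs and forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition of a graph into induced subgraphs is \emph{equitable} if the orders of any two parts differ by at most one. We show that every planar graph has an equitable partition into two outerplanar graphs. This answers a question of Kim, Oum, and Zhang, who asked for two $2$-degenerate graphs. We also show that every planar graph has an equitable partition into two forests and one outerplanar graph, and that every $d$-degenerate graph has an equitable partition into $k$ graphs that are $\lceil d/k\rceil$-degenerate. The last bound is optimal for all $d$ and $k$, and it gives an equitable partition of every triangle-free planar graph into three forests.
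\end{abstract}

\section{Introduction}\label{sec:intro}

We consider only finite simple graphs. A \emph{$k$-partition} of a graph $G$ consists of the subgraphs induced by $k$ disjoint sets $V_1,\ldots,V_k$, possibly empty, whose union is $V(G)$. If $G$ has $n$ vertices and each $V_i$ has size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, then the partition is \emph{equitable}. A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors. Thus forests are the $1$-degenerate graphs, outerplanar graphs are $2$-degenerate, and planar graphs are $5$-degenerate.

The subject goes back to Hajnal and Szemer\'edi~\cite{HS1970}, who showed that a graph of maximum degree $\Delta$ has an equitable $k$-partition into edgeless graphs for all $k>\Delta$. When the parts may be forests, $k\ge(\Delta+1)/2$ suffices. This was conjectured by Wu, Zhang, and Li~\cite{WZL2013} and recently proved by Niu and Zhang~\cite{NZ2026} and by Gao and Shan~\cite{GS2026}.

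There are also results that do not involve the maximum degree. Kostochka, Nakprasit, and Pemmaraju~\cite{KNP2005} showed that, for $d\ge2$ and $k\ge3$, an equitable $k$-partition can lower the degeneracy from $d$ to $d-1$. Esperet, Lemoine, and Maffray~\cite{ELM2015} deduced that $d$-degenerate graphs have equitable $k$-partitions into forests for all $k\ge3^{d-1}$. For planar graphs they showed that $k\ge4$ is enough. Two forests do not suffice even without a condition on the sizes~\cite{CK1969}, so one value of $k$ is left.

\begin{pblm}[Esperet, Lemoine, and Maffray~\cite{ELM2015}]\label{prb:forests}
Is there an equitable $3$-partition into forests for each planar graph?
\end{pblm}

The answer is known to be positive for planar graphs that
\begin{itemize}
\item are $2$-degenerate~\cite{KNP2005},
\item have girth at least $5$~\cite{WZL2013}, or more generally have neither triangles nor adjacent $4$-cycles~\cite{Zhang2015},
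\item have all their cycles of length at most $4$ pairwise disjoint~\cite{Zhang2015}, or
\item are acyclically $4$-colorable~\cite{ELM2015}.
\end{itemize}
For arbitrary planar graphs and fewer than four parts, the strongest results we know of are the following.

\begin{thm}[Kim, Oum, and Zhang~\cite{KOZ}]\label{thm:koz}
If $G$ is planar, then $G$ has
\begin{enumerate}[(i)]
\item an equitable $2$-partition with $3$-degenerate parts,
\item an equitable $3$-partition with $2$-degenerate parts, and
\item an equitable $3$-partition in which two of the parts are forests.
\end{enumerate}
\end{thm}

Kim, Oum, and Zhang asked whether the parts in (i) can be made $2$-degenerate, and proved this when $G$ is triangle-free. Our first theorem answers their question in a stronger form.

\begin{restatable*}{thm}{twoouter}\label{thm:twoouter}
Every planar graph has an equitable $2$-partition into outerplanar graphs.
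\end{restatable*}

Consequently, all planar graphs have equitable $k$-partitions into $2$-degenerate graphs if and only if $k\ge2$. In the notation of~\cite{KOZ}, this says that $k_2=2$.

Our second theorem determines how far an equitable partition can lower the degeneracy in general.

\begin{restatable*}{thm}{degen}\label{thm:degen}
For all positive integers $d$ and $k$, every $d$-degenerate graph has an equitable $k$-partition into $\lceil d/k\rceil$-degenerate graphs.
\end{restatable*}

The bound is optimal for every $d$ and $k$. It reduces the threshold $3^{d-1}$ for forests to $d$. In particular, Problem~\ref{prb:forests} has a positive answer for $3$-degenerate graphs, and hence for all triangle-free planar graphs.

Our third theorem strengthens (ii) and (iii) of Theorem~\ref{thm:koz} at the same time.

\begin{restatable*}{thm}{twoforests}\label{thm:twoforests}
Every planar graph has an equitable $3$-partition into two forests and one outerplanar graph.
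\end{restatable*}

We do not settle Problem~\ref{prb:forests} itself.

The three theorems are proved in Sections~\ref{sec:outer}, \ref{sec:degen}, and~\ref{sec:forests}, respectively. At the end of Section~\ref{sec:forests} we describe the case of Problem~\ref{prb:forests} that remains.

\section{Equitable partition into outerplanar graphs}\label{sec:outer}

For a set $R$ of vertices of a graph $G$, let $N(R)$ be the set of vertices outside $R$ that have a neighbor in $R$. We call $R$ \emph{connected} if it is nonempty and $G[R]$ is connected. We abbreviate $R\cup\{v\}$ to $R+v$ and $R\setminus\{v\}$ to $R-v$.

A class of graphs is \emph{block-closed} if it contains $K_2$, is closed under taking subgraphs, and contains every graph all of whose blocks are in the class. Such a class is closed under disjoint unions and under gluing two graphs at one vertex. The outerplanar graphs form a block-closed class. Moreover,
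\begin{equation}\label{eq:nbhd}
\text{if $G$ is planar and $R$ is connected, then $G[N(R)]$ is outerplanar,}
\end{equation}
because contracting $R$ gives a vertex adjacent to all of $N(R)$.

It is well known that the odd and even layers of a breadth-first search therefore partition a planar graph into two outerplanar graphs; see, for instance,~\cite{KRU2024}. We balance the two parts by showing that any such partition can be turned into any other by moving one vertex at a time. In Section~\ref{sec:forests} the two parts will belong to different classes, so we allow this from the start.

Given classes $\cC_1$ and $\cC_2$, a coloring $\varphi\colon V(G)\to\{1,2\}$ is \emph{valid} if $G[\varphi^{-1}(i)]\in\cC_i$ for $i=1,2$. Two valid colorings are \emph{linked} if they are the ends of a sequence of valid colorings in which consecutive members differ at one vertex.

\begin{prop}\label{prop:linked}
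Let $\cC_1$ and $\cC_2$ be block-closed classes, and let $G$ be a graph with $G[N(R)]\in\cC_1\cap\cC_2$ for every connected set $R$. Then $G$ has a valid coloring, and any two valid colorings of $G$ are linked.
\end{prop}

Our first theorem follows at once.

\twoouter

\begin{proof}
Let $G$ be a planar graph on $n$ vertices. By \eqref{eq:nbhd}, Proposition~\ref{prop:linked} applies when $\cC_1$ and $\cC_2$ are both the class of outerplanar graphs. Take a valid coloring, say with $m$ vertices of color $1$. It is linked to the coloring obtained by exchanging the two colors. Along the linking sequence, the number of vertices of color $1$ goes from $m$ to $n-m$ in steps of one, so at some point it equals $\lfloor n/2\rfloor$.
\end{proof}

The proof of the proposition rests on the following observation: if the layers are taken in $G-v$, then $v$ can be added to either part.

\begin{lem}\label{lem:layers}
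Let $\cC$ be a block-closed class, and let $G$ be a connected graph with $G[N(S)]\in\cC$ for every connected set $S$. Let $v\in V(G)$, and let $R$ be either empty or a connected set with $v\in N(R)$. Then $V(G)\setminus(R+v)$ has a partition $(X,Y)$ such that $N(R)-v\subseteq Y$ and both $G[X+v]$ and $G[Y+v]$ are in $\cC$.
\end{lem}

\begin{proof}
Choose a \emph{root set} in each component of $G-v$ as follows. If $R\ne\emptyset$, then $R$ is the root set of the component containing it. In every other component, the root set consists of one neighbor of $v$. A \emph{layer of depth $t$} is the set of vertices of one component at distance exactly $t$ in $G-v$ from its root set. We do not count $R$ itself as a layer. Let $X$ and $Y$ be the unions of the layers of even and odd depth, respectively. Then $N(R)-v\subseteq Y$.

We claim that $G[L+v]\in\cC$ for every layer $L$. If $L$ has depth $0$, then this graph is $K_2$. If $L$ has depth $t\ge1$, let $S$ be the set of vertices at distance less than $t$ in $G-v$ from the same root set. Then $S$ is connected. Since $v$ has a neighbor in the root set, $L+v\subseteq N(S)$, and the claim follows.

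No edge joins two distinct layers whose depths have the same parity. Hence each block of $G[X+v]$ or $G[Y+v]$ is the single vertex $v$ or is a subgraph of $G[L+v]$ for some layer $L$. So both graphs are in $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linked}]
The components of $G$ can be colored and recolored independently, so we assume that $G$ is connected. We use Lemma~\ref{lem:layers} with the block-closed class $\cC=\cC_1\cap\cC_2$. The main step is the following claim.

\begin{quote}
Let $R$ be a connected set, let $i\in\{1,2\}$, and let $\psi\colon R\to\{1,2\}$ give color $i$ to every vertex of $R$ that has a neighbor outside $R$. Then any two valid colorings of $G$ extending $\psi$ are linked.
\end{quote}

We prove the claim by induction on $\abs{V(G)\setminus R}$. It is trivial if $R=V(G)$. Otherwise $N(R)\ne\emptyset$. Let $j=3-i$, and call a valid coloring of $G$ that extends $\psi$ an \emph{extension}. The induction hypothesis has two consequences.
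\begin{enumerate}[(a)]
\item Two extensions that give color $i$ to the same vertex $v\in N(R)$ are linked. Here we apply the hypothesis to the set $R+v$ and the color $i$.
\item Two extensions that give color $j$ to all of $N(R)$ are linked. Here we apply it to the set $R\cup N(R)$ and the color $j$.
\end{enumerate}
By (b), it suffices to link each extension $\varphi$ to an extension that gives color $j$ to all of $N(R)$. We may assume that $\varphi(v)=i$ for some $v\in N(R)$.

Let $(X,Y)$ be given by Lemma~\ref{lem:layers} for $R$ and $v$, and put $R_i=\psi^{-1}(i)$ and $R_j=\psi^{-1}(j)$. Since $\varphi$ is valid, $G[R_i+v]\in\cC_i$ and $G[R_j]\in\cC_j$. There is no edge between $R_i$ and $X$, because $X\cap N(R)=\emptyset$. Thus $G[(R_i\cup X)+v]$ is obtained by gluing $G[R_i+v]$ and $G[X+v]$ at $v$, and so it is in $\cC_i$. No vertex of $R_j$ has a neighbor outside $R$. Thus $G[(R_j\cup Y)+v]$ is the disjoint union of $G[R_j]$ and $G[Y+v]$, and so it is in $\cC_j$.

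Therefore, if we extend $\psi$ by giving color $i$ to $X$ and color $j$ to $Y$, then either color for $v$ yields a valid coloring. These two colorings differ at one vertex. The one in which $v$ has color $i$ is linked to $\varphi$ by (a), and the other gives color $j$ to all of $N(R)$. This proves the claim.

Finally, fix a vertex $v$ and apply Lemma~\ref{lem:layers} with $R=\emptyset$. Giving color $1$ to $X$, color $2$ to $Y$, and either color to $v$, we obtain two valid colorings that differ only at $v$. Every valid coloring agrees with one of them at $v$, and is linked to it by the claim with $R=\{v\}$.
\end{proof}

Planarity was used only through \eqref{eq:nbhd}. If $G$ has no $K_t$-minor and $R$ is connected, then $G[N(R)]$ has no $K_{t-1}$-minor. For $t\ge4$ the graphs with no $K_{t-1}$-minor form a block-closed class, so the proof of Theorem~\ref{thm:twoouter} also gives the following.

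\begin{cor}
For $t\ge4$, every graph with no $K_t$-minor has an equitable $2$-partition into graphs with no $K_{t-1}$-minor.
\end{cor}

Thomassen~\cite{Thomassen1995} showed that a planar graph has a $2$-partition into graphs whose only cycles are triangles; see also~\cite{KRU2024}. Theorem~\ref{thm:twoouter} cannot be strengthened in this way. In fact, we cannot even forbid $4$-cycles in the parts. Take a triangle, and for each of its edges add a new path on $21$ vertices, all adjacent to both ends of that edge. The resulting graph is planar and has $66$ vertices. In any $2$-partition, some part contains two vertices $x$ and $y$ of the triangle. If this part has no $4$-cycle, then it contains at most one vertex of the path added for $xy$, and no three consecutive vertices of either other path. So it has at most $3+1+2\cdot14=32$ vertices, and the partition is not equitable.

\section{Equitable partition into degenerate graphs}\label{sec:degen}

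With more than two parts there are several sizes to control, and a sequence of colorings is no longer enough. We use instead a highly connected complex of colorings. Recall that a nonempty space is \emph{$r$-connected} if it is path-connected and its homotopy groups vanish in dimensions $1,\ldots,r$. We regard a finite poset as a space through its order complex, and we use three standard facts.

\begin{enumerate}[(T1)]
\item An order-preserving map $g$ from a finite poset to itself with $g(p)\le p$ for all $p$ is a homotopy equivalence onto its image~\cite[Section~10]{Bjorner1995}.
\item (Quillen's fiber lemma) An order-preserving map $f\colon P\to Q$ of finite posets is a homotopy equivalence if $\{p\in P: f(p)\ge q\}$ is contractible for every $q\in Q$~\cite[Section~10]{Bjorner1995}.
\item (Dold's theorem) If a nontrivial finite group acts on an $r$-connected space $X$ and acts freely on the sphere $S^r$, then there is no continuous equivariant map $X\to S^r$~\cite[Section~6.2]{Matousek2003}.
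\end{enumerate}

Fix integers $k\ge2$ and $j\ge1$, and a graph with vertices $v_1,\ldots,v_n$, each of which has at most $kj$ earlier neighbors. For $1\le m\le n$, let $P_m$ be the set of tuples $(S_1,\ldots,S_m)$ of nonempty subsets of $\{1,\ldots,k\}$ such that
\begin{equation}\label{eq:cell}
\abs{\{u<t : v_uv_t\text{ is an edge and }c\in S_u\}}\le j
\quad\text{for all $t\le m$ and $c\in S_t$.}
\end{equation}
We order $P_m$ by inclusion in each coordinate.

Let $\Sigma$ be the simplex of probability vectors in $\mathbb R^k$. The nonempty faces of the polytope $\Sigma^m$ correspond to the tuples $(S_1,\ldots,S_m)$ of nonempty subsets of $\{1,\ldots,k\}$: the face consists of the points $(x_1,\ldots,x_m)$ with each $x_t$ supported in $S_t$, and its dimension is $\sum_t(\abs{S_t}-1)$. Condition \eqref{eq:cell} is preserved when the sets shrink. Hence $P_m$ is the poset of nonempty faces of a subcomplex $X_m$ of $\Sigma^m$, and its order complex is homeomorphic to $X_m$.

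The next lemma is an analogue of the connectivity bounds for complexes of proper colorings proved by \v{C}uki\'c and Kozlov~\cite{CK2005} in terms of maximum degree and by Malen~\cite{Malen} in terms of degeneracy.

\begin{lem}\label{lem:conn}
For each $m$, the complex $X_m$ is $(k-2)$-connected.
\end{lem}

\begin{proof}
We use induction on $m$. The complex $X_1=\Sigma$ is contractible, so let $m\ge2$. For $\sigma=(S_1,\ldots,S_{m-1})\in P_{m-1}$, let $F(\sigma)$ be the set of colors that lie in $S_u$ for at most $j$ earlier neighbors $v_u$ of $v_m$. Then
\[
P_m=\{(\sigma,S):\sigma\in P_{m-1},\ \emptyset\ne S\subseteq F(\sigma)\},
\]
and $F(\tau)\subseteq F(\sigma)$ whenever $\tau\ge\sigma$. In particular, $Q=\{\sigma\in P_{m-1}:F(\sigma)\ne\emptyset\}$ is the face poset of a subcomplex $Y$ of $X_{m-1}$.

If $F(\sigma)=\emptyset$, then the sets $S_u$ at the earlier neighbors of $v_m$ have total size at least $k(j+1)$. There are at most $kj$ such neighbors, so $\sigma$ has dimension at least $k$. Hence $Y$ and $X_{m-1}$ have the same $(k-1)$-skeleton, and $Y$ is $(k-2)$-connected by the induction hypothesis.

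It remains to see that the projection $P_m\to Q$ is a homotopy equivalence. Fix $\sigma\in Q$ and consider the fiber $\{(\tau,S)\in P_m:\tau\ge\sigma\}$. Since $F(\tau)\subseteq F(\sigma)$, the map $(\tau,S)\mapsto(\sigma,S)$ sends this fiber to itself, and (T1) applies to it. Its image has the greatest element $(\sigma,F(\sigma))$ and is therefore contractible. So the fiber is contractible, and (T2) finishes the proof.
\end{proof}

\degen

\begin{proof}
The case $k=1$ is trivial. Suppose that $k=pq$ and that the theorem holds for $p$ parts and for $q$ parts. Take an equitable $p$-partition given by the theorem, and then an equitable $q$-partition of each part. The identities $\lceil\lceil x/p\rceil/q\rceil=\lceil x/k\rceil$ and $\lfloor\lfloor x/p\rfloor/q\rfloor=\lfloor x/k\rfloor$ show that the $k$ resulting parts have the required degeneracy and sizes. So we may assume that $k$ is prime.

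Let $j=\lceil d/k\rceil$, and order the vertices as $v_1,\ldots,v_n$ so that each has at most $d\le kj$ earlier neighbors. Let $W$ be the space of vectors in $\mathbb R^k$ with coordinate sum $0$. The group $\mathbb Z_k$ acts on $X_n$ and on $W$ by shifting the colors cyclically, and the map
\[
f\colon X_n\to W,\qquad f(x_1,\ldots,x_n)=\sum_{t=1}^n x_t-\frac nk(1,\ldots,1)
\]
is continuous and equivariant. The unit sphere of $W$ has dimension $k-2$, and the action on it is free because $k$ is prime. If $f$ had no zero, then $f/\lVert f\rVert$ would contradict Lemma~\ref{lem:conn} and (T3). So $f$ vanishes at a point $(x_1,\ldots,x_n)$ of some face $(S_1,\ldots,S_n)\in P_n$.

Now consider a network in which each $v_t$ sends one unit of flow to the colors in $S_t$, and each color must receive between $\lfloor n/k\rfloor$ and $\lceil n/k\rceil$ units. The vectors $x_t$ form a feasible flow, so there is an integral feasible flow. It assigns to each $v_t$ one color of $S_t$, and the color classes form an equitable $k$-partition. By \eqref{eq:cell}, each vertex has at most $j$ earlier neighbors in its own class.
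\end{proof}

The bound $j=\lceil d/k\rceil$ cannot be lowered. Take a clique on $d$ vertices and a large independent set, with all edges between them. This graph is $d$-degenerate. In an equitable $k$-partition, some part contains at least $j$ vertices of the clique. Being large, this part also meets the independent set. So it contains $K_{j+1}$ and is not $(j-1)$-degenerate.

A planar graph is $3$-degenerate if it has no triangle (by Euler's formula), if it has no $5$-cycle~\cite{WL2002}, or if it has no $6$-cycle~\cite{FJMS2002}. Hence we obtain the following.

\begin{cor}
Let $\ell\in\{3,5,6\}$ and $k\ge3$. Every planar graph with no cycle of length $\ell$ has an equitable $k$-partition into forests.
\end{cor}

\section{Equitable partition into two forests and one outerplanar graph}\label{sec:forests}

We turn to our third theorem.

\twoforests

A proper coloring is \emph{acyclic} if the union of any two color classes induces a forest. As in~\cite{ELM2015} and~\cite{KOZ}, we start from an acyclic coloring, and we need the next two results.

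\begin{thm}[Borodin~\cite{Borodin1979}]\label{thm:borodin}
Planar graphs are acyclically $5$-colorable.
\end{thm}

\begin{thm}[Esperet, Lemoine, and Maffray~\cite{ELM2015}]\label{thm:elm}
For $k\ge2$, an acyclically $k$-colorable graph has an equitable $(k-1)$-partition into forests.
\end{thm}

\subsection{Key proposition}

If two color classes together contain at most a third of the vertices, we will enlarge their union by means of Proposition~\ref{prop:linked}. In the opposite case we can even find three forests. A \emph{triangulation} is an edge-maximal planar graph with at least three vertices.

\begin{prop}\label{prop:key}
Let $G$ be a triangulation on $3s$ vertices, and let $A_1,\ldots,A_5$ be the classes of an acyclic $5$-coloring of $G$. If $\abs{A_i}+\abs{A_j}>s$ for all $i\ne j$, then $G$ has an equitable $3$-partition into forests.
\end{prop}

We deduce the theorem before proving the proposition.

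\begin{proof}[Proof of Theorem~\ref{thm:twoforests}]
Let $G$ be a planar graph on $n\ge3$ vertices; smaller graphs are trivial. It suffices to treat the case $n=3s$. Indeed, if $n\equiv2\pmod3$, we add an isolated vertex, partition the new graph, and delete that vertex. If $n\equiv1\pmod3$, we delete a vertex of degree at most $5$, partition the rest, and put the vertex into a part in which it has at most one neighbor. This keeps a forest a forest and an outerplanar graph outerplanar. By adding edges, we may also assume that $G$ is a triangulation.

Let $A_1,\ldots,A_5$ be the classes of an acyclic $5$-coloring, given by Theorem~\ref{thm:borodin}. By Proposition~\ref{prop:key}, we may assume that $\abs{A_1}+\abs{A_2}\le s$.

Let $\cC_1$ be the class of outerplanar graphs and $\cC_2$ the class of acyclically $3$-colorable graphs. The class $\cC_2$ is block-closed, since every cycle lies in one block and the colors in the blocks can be permuted to agree at the cut vertices. Also $\cC_1\subseteq\cC_2$, since maximal outerplanar graphs are chordal and $3$-colorable, and every proper coloring of a chordal graph is acyclic. So Proposition~\ref{prop:linked} applies to $G$, by \eqref{eq:nbhd}.

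Giving color $1$ to $A_1\cup A_2$ and color $2$ to $A_3\cup A_4\cup A_5$ yields a valid coloring with at most $s$ vertices of color $1$. Theorem~\ref{thm:twoouter} yields a valid coloring with at least $s$ vertices of color $1$. The two are linked, so some valid coloring has exactly $s$ vertices of color $1$. These vertices induce an outerplanar graph. The other $2s$ vertices induce an acyclically $3$-colorable graph, which Theorem~\ref{thm:elm} splits into two forests on $s$ vertices each.
\end{proof}

To prove Proposition~\ref{prop:key}, we let one of the three forests take vertices from three color classes. For $S\subseteq V(G)$, let $\mu(S)$ be the dimension of the binary cycle space of $G[S]$. Thus $\mu(S)$ is the number of edges of $G[S]$, minus $\abs{S}$, plus the number of components of $G[S]$.

\begin{lem}\label{lem:mix}
Let $A$, $B$, $C$ be disjoint vertex sets of a graph $G$ such that $A\ne\emptyset$ and both $A\cup C$ and $B\cup C$ induce forests. Let $x$ and $z$ be integers with $0\le x\le\abs{A}$ and
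\[
\frac{x}{\abs{A}}\,\mu(A\cup B\cup C)\le z\le\abs{B}.
\]
Then there are sets $X\subseteq A$ and $Z\subseteq B$ with $\abs{X}=x$ and $\abs{Z}=z$ such that $X\cup(B\setminus Z)\cup C$ induces a forest.
\end{lem}

\begin{proof}
For $v\notin S$, restrict the members of the cycle space of $G[S+v]$ to the edges of $G$ incident with $v$. The kernel of this linear map is the cycle space of $G[S]$, so its image has dimension $\mu(S+v)-\mu(S)$. The image can only grow when $S$ grows. Hence $\mu(S+v)-\mu(S)$ is a nondecreasing function of $S\subseteq V(G)-v$.

Add the vertices of $A$ to $B\cup C$ one at a time, and let $\delta(v)$ be the increase in $\mu$ when $v$ is added. Since $\mu(B\cup C)=0$, these increases sum to $\mu(A\cup B\cup C)$. Let $X$ consist of $x$ vertices of $A$ with the smallest values of $\delta$. If we add only the vertices of $X$, in the same order, then each $v\in X$ increases $\mu$ by at most $\delta(v)$. Therefore
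\[
\mu(X\cup B\cup C)\le\sum_{v\in X}\delta(v)\le\frac{x}{\abs{A}}\,\mu(A\cup B\cup C)\le z.
\]
Every cycle of $G[X\cup B\cup C]$ meets $B$, and deleting a vertex of a cycle lowers $\mu$ by at least one. So all cycles can be destroyed by deleting at most $z$ vertices of $B$. Let $Z$ be a subset of $B$ of size $z$ containing these vertices.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $a_i=\abs{A_i}$. The four classes other than $A_i$ form two pairs, each with more than $s$ vertices. So $a_i<s$ for every $i$, and hence also $a_i>0$ for every $i$.

We first note that $G-F$ is connected whenever $F$ induces a forest. Embed $G$ in the sphere. A forest does not separate the sphere, so any two faces of $G$ are joined by a sequence of faces in which consecutive faces share an edge not in $G[F]$, and thus share a vertex outside $F$. As the vertices of each face are pairwise adjacent, $G-F$ is connected.

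In particular, each of the ten unions of three color classes induces a connected graph. Every vertex is in six of these graphs, and each of the $9s-6$ edges of $G$ is in three of them. Hence
\begin{equation}\label{eq:sum}
\sum_{i<j<m}\mu(A_i\cup A_j\cup A_m)=3(9s-6)-6\cdot3s+10=9s-8.
\end{equation}

We claim that some ordering $(i,j,k,\ell,m)$ of $\{1,\ldots,5\}$ satisfies
\begin{equation}\label{eq:choice}
\mu(A_i\cup A_j\cup A_m)\le\frac{a_i(s-a_\ell)}{a_i+a_k-s}.
\end{equation}
Choose the ordering uniformly at random. By \eqref{eq:sum}, the left side has expectation less than $9s/10$. For the right side, put $w=a_i+a_k$. Given $i$ and $k$, the expectation of $s-a_\ell$ is $s-(3s-w)/3=w/3$. Given the unordered pair $\{i,k\}$, the expectation of $a_i$ is $w/2$. So the right side has the same expectation as
\[
h(w)=\frac{w^2}{6(w-s)}=\frac16\left(w+s+\frac{s^2}{w-s}\right).
\]
The function $h$ is convex for $w>s$, and $w$ has expectation $6s/5$. By Jensen's inequality, the expectation of $h(w)$ is at least $h(6s/5)=6s/5$. This proves the claim.

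Fix an ordering that satisfies \eqref{eq:choice}, and put $x=a_i+a_k-s$ and $z=s-a_\ell$. Then $0<x<a_i$ and $0<z<a_j$. By \eqref{eq:choice}, Lemma~\ref{lem:mix} applies with $(A,B,C)=(A_i,A_j,A_m)$. With the sets $X$ and $Z$ that it provides, each of
\[
A_k\cup(A_i\setminus X),\qquad A_\ell\cup Z,\qquad X\cup(A_j\setminus Z)\cup A_m
\]
induces a forest. These sets partition $V(G)$. The first two have exactly $s$ vertices, and therefore so does the third.
\end{proof}

\subsection{Discussions}

Our results restrict the possible counterexamples to Problem~\ref{prb:forests}.

\begin{cor}
If the answer to Problem~\ref{prb:forests} is negative, then some triangulation on $3s$ vertices, for an integer $s$, is a counterexample. Every such triangulation $G$ has the following properties.
\begin{enumerate}[(i)]
\item $G$ has a subgraph of minimum degree at least $4$.
\item In every acyclic $5$-coloring of $G$, there are two color classes such that each induced forest containing both has fewer than $s$ vertices.
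\end{enumerate}
\end{cor}

\begin{proof}
The reduction to triangulations on $3s$ vertices is the one in the proof of Theorem~\ref{thm:twoforests}, and (i) follows from Theorem~\ref{thm:degen}. By Proposition~\ref{prop:key}, some two color classes together have at most $s$ vertices. If they lie in an induced forest with at least $s$ vertices, then they lie in one with exactly $s$ vertices. The rest of $G$ is then acyclically $3$-colorable, and Theorem~\ref{thm:elm} completes an equitable $3$-partition into forests. This proves (ii).
\end{proof}

The union of two color classes can indeed be a small maximal induced forest. For example, join both ends of an edge $xy$ to all vertices of a long path. Then $\{x\}$ and $\{y\}$ are color classes in every proper coloring, and no larger induced forest contains both. In such a situation, vertices must leave the small part before it can grow. Proposition~\ref{prop:linked} arranges this while keeping that part outerplanar, and we do not know how to do it while keeping all three parts forests.

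\end{document}
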